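# An elementary determination of the integral closure of a Bring-Jerrard extension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of S.-L. Tan and D.-Q. Zhang which presents, as an explicit syzygy module, the integral closure of a unique factorization domain in the extension defined by $z^n+sz+t$. After one rescaling of the root, the denominators in their formula come from Cramer's rule and the syzygies come from traces. The converse rests on one quadratic identity. We need only that $n(n-1)$ be invertible, so the ring need not be Noetherian or contain a field. The discriminant formula, an ingredient of the original proof, becomes a consequence.

## Introduction

Closed formulas for an integral closure are known for few families of extensions. The cyclic case is classical (see [EV, §3]). Cubic extensions of a Noetherian unique factorization domain (UFD) were treated by Tan [Ta]; the earlier work over $\mathbf Z$, which goes back to Dedekind and Albert, is surveyed in [TZ].

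An extension $R\subset A=R[\alpha]$ is called *Bring-Jerrard*, or B-J, if the minimal polynomial of $\alpha$ has the form $z^n+sz+t$. Tan and Zhang [TZ, Theorem 2.1] determined the integral closure $\widetilde A$ of such an extension in every degree. They describe the elements of trace zero by explicit denominators and $n-2$ linear congruences. This is the main theorem of their paper, and their results on quartic and quintic extensions and on finite covers are applications of it.

Their proof uses reflexivity to pass to codimension one, and Cohen's structure theorem to pass to plane curve germs. It then treats three kinds of primes separately. The first kind is reduced to the normalization of a cyclic cover. The second needs valuation estimates and the discriminant of $\widetilde A$, which is computed beforehand by blowing up and finding the ramification indices. For the third, an integral element is adjoined and the resulting curve is shown to be smooth.

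The aim of this note is to prove the same theorem directly (Theorem 2.1). We use no completion, ramification theory or resolution of singularities, and we do not assume the cyclic case. We then deduce the discriminant of $\widetilde A$ (Theorem 3.1).

The argument runs as follows. We divide $\alpha$ by a single radical $\rho$, which absorbs all the common prime factors of $s$ and $t$ and leaves $\alpha/\rho$ integral. If $x=\sum x_i\alpha^i$ is integral, Cramer's rule for the rescaled roots gives exactly the denominators of Tan and Zhang. Their congruences are the rescaled form of the identity
$$-\operatorname{Tr}(x\alpha^{n-1-k})=(n-1)s\,x_k+nt\,x_{k+1}.$$
Conversely, an element satisfying these conditions becomes integral on inverting either of two coprime elements of $R$, and so it is integral over $R$.

Several ingredients are borrowed. The statement and the notation are those of [TZ]. So are the element $Q(\alpha)$ of Step 3 below, which is their $c_0\beta'$, and the idea of using the congruences to reduce to it. Such quotients of the defining polynomial also underlie the $p$-integral bases of El Fadil, Montes and Nart [EMN], where maximality is deduced from Ore's index theorem. Our $\rho$ carries out the first step of the Newton polygon method at all primes at once, and the rounding of exponents is familiar from cyclic covers [EV]. Bounding denominators by Cramer's rule and by traces is a textbook device. What we add is the observation that, after rescaling, these bounds are exactly the conditions of [TZ], so that no separate proof of maximality or normality is needed.

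## Assumption

Throughout, $n\ge 3$, and $R$ is a UFD with fraction field $K$ in which $n(n-1)$ is a unit. This includes the setting of [TZ], where $R$ is a Noetherian UFD containing a field whose characteristic does not divide $n(n-1)$.

We fix an algebraic closure $\overline K$ and a set of representatives $p$ of the primes of $R$, with valuations $\nu_p$. "Integral" means integral over $R$ unless another ring is named.

## 1. Rescaling a Bring-Jerrard polynomial

In this section we recall the factorization of $s$ and $t$ from [TZ] and interpret it as a change of variable.

Let $f=z^n+sz+t\in R[z]$ be irreducible, with $s\neq0$. Suppose that $(s,t)$ is *minimal*, that is, no prime $p$ satisfies both $p^{n-1}\mid s$ and $p^n\mid t$. By Gauss's lemma $f$ is irreducible over $K$, and it is separable because $n\ne0$ in $K$. Let $\alpha=\alpha_1,\dots,\alpha_n\in\overline K$ be its roots. By the classical formula [Sw, Theorem 2], the discriminant of $f$ is, up to sign,
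$$\delta=(n-1)^{n-1}s^n-(-n)^nt^{n-1}\neq 0 .$$

Put
$$a_j=\prod_{\nu_p(t)=j\le \nu_p(s)}p\quad(1\le j\le n-1),\qquad b_j=\prod_{\nu_p(s)=n-1-j<\nu_p(t)}p\quad(1\le j\le n-2).$$
Products over $j$ will always run over these ranges. By minimality, each common prime factor of $s$ and $t$ occurs in exactly one of these elements. Define $a_0,b_0\in R$ by
$$s=a_0\prod a_j^{\,j}\prod b_j^{\,n-1-j},\qquad t=b_0\prod a_j^{\,j}\prod b_j^{\,n-j},\tag{1}$$
and set
$$a=(n-1)^{n-1}a_0^n\prod a_j^{\,j},\qquad b=-(-n)^nb_0^{n-1}\prod b_j^{\,j},\qquad c=a+b .$$

A prime factor of $s$ divides exactly one of $a$ and $b$. Indeed, if it divides some $b_j$ with $j\ge1$, then it does not divide $a_0$, so it divides $b$ only. Otherwise it divides $a$, and it does not divide $b_0$, because it is either prime to $t$ or a factor of some $a_j$ with $j \ge 1$. Hence
$$s\text{ and }c\text{ are coprime.}\tag{2}$$

Now choose roots $a_j^{1/n}$ and $b_j^{1/(n-1)}$ in $\overline K$, and put
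$$\rho=\prod a_j^{\,j/n}\prod b_j^{\,(n-1-j)/(n-1)},\qquad \theta_l=\alpha_l/\rho\quad(1\le l\le n).$$
By (1) we have $\delta=\rho^{n(n-1)}c$. We write $c=c_0^2c_1$, where $c_0=\prod_p p^{\lfloor\nu_p(c)/2\rfloor}$.

**Lemma 1.1.** *The elements $s/\rho^{n-1}$ and $\theta_1,\dots,\theta_n$ are integral. The Vandermonde determinant $V=\det(\theta_l^{\,i})_{1\le l\le n,\ 0\le i\le n-1}$ satisfies $V^2=\pm c$.*

*Proof.* The $\theta_l$ are the roots of $z^n+(s/\rho^{n-1})z+t/\rho^n$. By (1), its coefficients are the integral elements
$$s/\rho^{n-1}=a_0\prod a_j^{\,j/n},\qquad t/\rho^n=b_0\prod b_j^{\,j/(n-1)} .$$
Its discriminant is $V^2=\pm\delta/\rho^{n(n-1)}=\pm c$. ∎

Suppose that $\xi\in\overline K^{\,*}$ and $\xi^N\in K$ for some $N\ge1$. We put $\nu_p(\xi)=\nu_p(\xi^N)/N$ and
$$\lfloor\xi\rfloor=\prod_p p^{\lfloor\nu_p(\xi)\rfloor}\in K^*.$$

**Lemma 1.2.** *For $r\in K$, the element $r\xi$ is integral if and only if $r\lfloor\xi\rfloor\in R$.*

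*Proof.* We may take $r\ne0$. Since $R$ is integrally closed, $r\xi$ is integral if and only if $(r\xi)^N\in R$, that is, $\nu_p(r)+\nu_p(\xi)\ge0$ for all $p$. As $\nu_p(r)$ is an integer, this condition is unchanged when $\nu_p(\xi)$ is rounded down. ∎

*Remark 1.3.* In [TZ, §1] the $a_j$ and $b_j$ are introduced through an integer $\varepsilon_p$, whose definition is misprinted in the arXiv version. To obtain the factorization (1), which is stated and used there, one must read $\varepsilon_p=n\nu_p(s)-(n-1)\nu_p(t)$ and index the $b_j$ by the residue of $-\varepsilon_p$. This gives the definition above.

## 2. Traces and the integral closure of a B-J extension

In this section we prove the theorem of Tan and Zhang. As in [TZ, §2], for $1\le i\le n-1$ and $1\le k\le n-2$ we set
$$
\begin{aligned}
h_i&=\prod a_j^{\lfloor ij/n\rfloor}\prod b_j^{\lfloor i(n-1-j)/(n-1)\rfloor},\\
f_k&=(n-1)\,a_0\prod a_j^{\lfloor (k+1)j/n\rfloor-\lfloor kj/n\rfloor},\\
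g_k&=n\,b_0\prod b_j^{\,1+\lfloor k(n-1-j)/(n-1)\rfloor-\lfloor (k+1)(n-1-j)/(n-1)\rfloor},
\end{aligned}
$$
and
$$\beta_i=\frac{\alpha^i}{h_i}\quad(1\le i\le n-2),\qquad \beta_{n-1}=\frac{\alpha^{n-1}+\frac{n-1}{n}s}{h_{n-1}} .$$

All these exponents come from rounding powers of $\rho$. The $a_j$ and $b_j$ with $j\ge1$ are square-free and pairwise coprime, and by (2) they are prime to $c=\pm V^2$. Therefore
$$\lfloor\rho^i\rfloor=h_i,\qquad \lfloor V\rho^i\rfloor=c_0h_i,\tag{3}$$
and
$$d_k:=\lfloor\rho^{k+1-n}\rfloor=\prod a_j^{\lfloor (k+1)j/n\rfloor-j}\prod b_j^{\lfloor k(n-1-j)/(n-1)\rfloor-(n-1-j)} .$$
Multiplying the last expression by those in (1), we get
$$(n-1)s\,d_k=f_kh_k,\qquad nt\,d_k=g_kh_{k+1}.\tag{4}$$

Let $\operatorname{Tr}$ be the trace from $K(\alpha)$ to $K$. For $1\le m\le 2n-3$ we have
$$\operatorname{Tr}(\alpha^m)=\begin{cases}-(n-1)s,& m=n-1,\\ -nt,& m=n,\\ 0,&\text{otherwise.}\end{cases}\tag{5}$$
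For $m\le n$ this is given by Newton's identities, and for $m>n$ it follows from $\alpha^m=-s\alpha^{m-n+1}-t\alpha^{m-n}$. In particular, $\beta_1,\dots,\beta_{n-1}$ form a $K$-basis of the kernel of $\operatorname{Tr}$.

**Theorem 2.1** (cf. [TZ, Theorem 2.1]). *Let $n\ge3$, and let $R$ be a UFD in which $n(n-1)$ is a unit. Let $\alpha$ be a root of an irreducible polynomial $z^n+sz+t\in R[z]$, with $s\ne0$ and $(s,t)$ minimal. Let $\widetilde A$ be the integral closure of $A=R[\alpha]$ in its fraction field, and $\widetilde A_0$ the submodule of elements of trace zero. Then $\widetilde A=R\oplus\widetilde A_0$, and*
$$\widetilde A_0=\left\{\frac{v_1\beta_1+\cdots+v_{n-1}\beta_{n-1}}{c_0}\ :\ v_i\in R,\ \ c_0\mid f_kv_k+g_kv_{k+1}\ \ (1\le k\le n-2)\right\}.$$

Introducing one new unknown for each congruence gives the syzygy form of the theorem.

**Corollary 2.2** (cf. [TZ, Corollary 2.2]). *There is an exact sequence*
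$$0\to\widetilde A_0\to R^{2n-3}\xrightarrow{\ M\ }R^{n-2},\qquad M(v)_k=f_kv_k+g_kv_{k+1}+c_0v_{n-1+k}.$$

*Proof of Theorem 2.1.* The ring $\widetilde A$ consists of the integral elements of $K(\alpha)$. Their traces lie in $R$, and $n$ is a unit, so $\widetilde A=R\oplus\widetilde A_0$.

Let $x\in K(\alpha)$ be any element of trace zero, and write
$$x=\sum_{i=0}^{n-1}x_i\alpha^i=\frac1{c_0}\sum_{i=1}^{n-1}v_i\beta_i\qquad(x_i,v_i\in K).$$
Thus $v_i=c_0h_ix_i$ and $x_0=\frac{n-1}{n}s\,x_{n-1}$. For $1\le k\le n-2$ put $\tau_k=-\operatorname{Tr}(x\alpha^{n-1-k})$. By (5) and (4),
$$\tau_k=(n-1)s\,x_k+nt\,x_{k+1},\qquad d_k\tau_k=\frac{f_kv_k+g_kv_{k+1}}{c_0}.$$
So we must show that $x$ is integral if and only if
$$c_0h_ix_i\in R\quad(1\le i\le n-1),\qquad d_k\tau_k\in R\quad(1\le k\le n-2).\tag{$*$}$$

**Step 1.** *If $x$ is integral, then $(*)$ holds.*

The conjugates
$$x^{(l)}=\sum_{i=0}^{n-1}(\rho^ix_i)\,\theta_l^{\,i}\qquad(1\le l\le n)$$
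are integral, and so are the $\theta_l$. By Cramer's rule, $V\rho^ix_i$ is a determinant with integral entries, hence integral. The element
$$\rho^{k+1-n}\tau_k=-\sum_{l=1}^n x^{(l)}\theta_l^{\,n-1-k}$$
is integral as well. Now apply Lemma 1.2 with $\xi=V\rho^i$ and with $\xi=\rho^{k+1-n}$. By (3) and the definition of $d_k$, we obtain $(*)$.

**Step 2.** *If $(*)$ holds, then $x$ is integral over $R[1/c_0]$.*

By (3) and Lemma 1.2, each $\rho^i/h_i$ is integral. By Lemma 1.1, so are
$$\frac{\alpha^i}{h_i}=\theta_1^{\,i}\,\frac{\rho^i}{h_i}\qquad\text{and}\qquad \frac{s}{h_{n-1}}=\frac{s}{\rho^{n-1}}\cdot\frac{\rho^{n-1}}{h_{n-1}}.$$
Hence every $\beta_i$ is integral, and so is $c_0x=\sum v_i\beta_i$.

**Step 3.** *If $(*)$ holds, then $x$ is integral over $B=R[1/s]$.*

Put
$$q=-\frac{nt}{(n-1)s}\in B,\qquad Q(z)=\sum_{i=1}^{n-1}q^{\,n-1-i}z^i+\frac{n-1}{n}s\in B[z].$$
The $h_i$ and $d_k$ are units of $B$, because every $a_j$ and $b_j$ with $j\ge1$ divides $s$. So $(*)$ gives
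$$c_0x_{n-1}\in B,\qquad x_k-qx_{k+1}=\frac{\tau_k}{(n-1)s}\in B\quad(1\le k\le n-2).$$
By descending induction, $x_k-q^{\,n-1-k}x_{n-1}\in B$ for all $k\ge1$. Since $x_0=\frac{n-1}{n}s\,x_{n-1}$, it follows that
$$x-x_{n-1}Q(\alpha)\in B[\alpha].$$
It therefore suffices to show that the square of $x_{n-1}Q(\alpha)$ lies in $B[\alpha]$.

Set
$$e=q^{\,n-1}+\frac sn=\frac{\delta}{n\,((n-1)s)^{n-1}}\in c_0^2B .$$
Then $Q(q)=(n-1)e$, so $Q(z)=(n-1)e+(z-q)G(z)$ for some $G\in B[z]$. Also
$$(z-q)Q(z)=z^n-q^{\,n-1}z+\frac{n-1}{n}sz+t=f(z)-ez .$$
Multiplying the first identity for $Q(z)$ by $Q(z)$ and setting $z=\alpha$, we find
$$Q(\alpha)^2=e\,\bigl((n-1)Q(\alpha)-\alpha G(\alpha)\bigr)\in c_0^2B[\alpha].$$
As $c_0x_{n-1}\in B$, this gives $(x_{n-1}Q(\alpha))^2\in B[\alpha]$, and Step 3 is proved.

To conclude, assume $(*)$. The rings $R[1/c_0]$ and $R[1/s]$ are integrally closed, so by Steps 2 and 3 both contain the coefficients of the minimal polynomial of $x$ over $K$. By (2), their intersection is $R$. Hence $x$ is integral. ∎

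## 3. An application to the discriminant

In this section we recover the formula [TZ, Theorem 1.4 (1)], on which the original proof of Theorem 2.1 depends. For discriminants of number fields defined by trinomials, see also [LNV].

The *discriminant* $D_{\widetilde A/R}$ is the element of $R$, defined up to a unit, whose valuation at each $p$ is that of $\det\operatorname{Tr}(\omega_i\omega_j)$ for a basis $(\omega_i)$ of $\widetilde A_{(p)}$ over $R_{(p)}$.

**Theorem 3.1.** *Under the hypotheses of Theorem 2.1,*
$$D_{\widetilde A/R}=c_1\prod_{j=1}^{n-1}a_j^{\,n-\gcd(n,j)}\prod_{j=1}^{n-2}b_j^{\,n-1-\gcd(n-1,j)} .$$

*Proof.* Localization is exact, so by Corollary 2.2 the description of $\widetilde A_0$ remains valid over $R_{(p)}$. By (2), either $c_0$ is a unit of $R_{(p)}$ or all the $f_k$ are. In both cases the congruences have a solution with $v_{n-1}=1$, and every solution with $v_{n-1}=0$ has all its entries divisible by $c_0$.

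Let $\omega$ be the element given by a solution with $v_{n-1}=1$. Then $1,\beta_1,\dots,\beta_{n-2},\omega$ is a basis of $\widetilde A_{(p)}$. It is triangular with respect to the powers of $\alpha$, with determinant $(c_0h_1\cdots h_{n-1})^{-1}$. Hence, up to a unit,
$$D_{\widetilde A/R}=\frac{\delta}{(c_0h_1\cdots h_{n-1})^2}=c_1\prod_{i=1}^{n-1}\left(\frac{\rho^i}{h_i}\right)^2 .$$

Write $\{\cdot\}$ for the fractional part. Pairing $i$ with $N-i$ shows that
$$2\sum_{i=1}^{N-1}\left\{\frac{mi}{N}\right\}=\#\{\,1\le i\le N-1: N\nmid mi\,\}=N-\gcd(N,m).$$
Taking $(N,m)=(n,j)$ gives the exponent of $a_j$. Taking $(N,m)=(n-1,n-1-j)$ gives that of $b_j$, to which the factor with $i=n-1$ contributes nothing. ∎
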